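\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{On the model dependence of the light-by-light contribution\\
to the muon anomalous magnetic moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that the hadronic light-by-light contribution to the muon anomalous magnetic moment is bounded by total cross sections of two-photon collisions. Any class of intermediate states contributes at most an explicit integral over the geometric mean of its $\gamma^*\gamma^*$ and $\gamma^*\gamma$ production cross sections, whatever the spins and multiplicities of the states. Besides unitarity, I assume only a fixed-$t$ dispersion relation with at most two subtractions. A pseudoscalar meson saturates the inequality at each point of the integration region. The error made by truncating the sum over hadrons, which is now estimated with models, is thus limited by measurable quantities. I also derive the rate at which this sum converges if the cross sections scale. I do not evaluate the bound numerically.
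\end{abstract}

\maketitle

\section{Introduction}

The measured anomalous magnetic moment of the muon \cite{exp} and its Standard Model prediction \cite{wp} are
\be
a_\mu^{\rm exp}=116~592~071.5(14.5)\times10^{-11},\qquad
a_\mu^{\rm th}=116~592~033(62)\times10^{-11}.
\ee
The leading hadronic light-by-light term in the prediction is an average of two determinations \cite{wp},
\be
a_\mu^{\rm lbl}({\rm phenomenology})=103.3(8.8)\times10^{-11},\qquad
a_\mu^{\rm lbl}({\rm lattice})=122.5(9.0)\times10^{-11}.
\label{two}
\ee

In 2001 Melnikov \cite{melnikov} argued that the theory error on $a_\mu$ was underestimated, and he identified light-by-light scattering as the main obstacle to reducing it. Unlike vacuum polarization, this term had no simple connection to an observable, so its error could express only the spread among models. Its largest pieces have since been tied to data, one hadronic state at a time. For the infinitely many states that remain, the objection still applies.

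I consider three questions. 1) Can inclusive data limit the contribution of states whose amplitudes we do not know? 2) How much is lost in such a limit? 3) How fast does the sum over states converge? The answer to the first is yes. For any class $\cC$ of hadronic states I derive an inequality of the form
\be
\big|a_\mu^{\rm lbl}[\cC]\big|\le\int dQ_1dQ_2dQ_3\,ds\;({\rm known~kernel})\,
\sqrt{\sigma_{\gamma^*\gamma^*\to\cC}(s,Q_1^2,Q_3^2)\;\sigma_{\gamma^*\gamma\to\cC}(s,Q_2^2,0)} .
\label{schematic}
\ee
The precise statements are Eqs.~(\ref{main}) and (\ref{unpol}).

Section II describes earlier work. Section III treats the muon line, and Section IV expresses the hadronic tensor through two-photon production amplitudes. The bound is derived in Section V. The other two questions are taken up in Section VI.

\section{Where does the light-by-light error come from?}

Ref.~\cite{melnikov} quoted $-85(38)\times10^{-11}$. The sign was corrected soon afterwards \cite{kn,logs}, and short-distance constraints were added later \cite{mv,bhr}. Colangelo, Hoferichter, Procura and Stoffer \cite{chps} then defined the contributions of individual states by dispersion relations. In this way the $\pi^0$, $\eta$ and $\eta'$ poles are known to give $91.2^{+2.9}_{-2.4}\times10^{-11}$, and the complete dispersive evaluation is $101.9(7.9)\times10^{-11}$ \cite{hsz}.

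Much of the last error is still a model error. In Ref.~\cite{hsz} the omitted states are represented by two effective poles, with an uncertainty of $3.9\times10^{-11}$. Another $4.6\times10^{-11}$ covers assumptions about axial and tensor form factors. Tensor mesons give $-2.5\times10^{-11}$ at low virtualities with quark-model form factors, whereas the tower of tensor mesons in holographic QCD gives $+8.5\times10^{-11}$ in the same region \cite{holo}. The difference is more than half of the gap in Eq.~(\ref{two}). Work on the dispersive formalism \cite{basis,triangle} improves the treatment of the states that are kept, but it does not limit those that are dropped.

The closest earlier result I know is the upper bound $159\times10^{-11}$ of Erler and Toledo S\'anchez \cite{erler}. It rests on the hypothesis that parton loops nearly saturate hadronic ones, and the authors leave a rigorous bound to future work. Total cross sections are known to determine the \emph{forward} light-by-light amplitude \cite{forward}. Positivity has been applied to that amplitude \cite{ssu} and to the scattering of real photons \cite{hmrv}. Neither case has the kinematics needed for $a_\mu$.

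I borrow three ideas. The dispersion relation at fixed $t$, with $t$ equal to one of the photon virtualities, is that of Ref.~\cite{chps}. Amplitudes with helicity flip in the $t$ channel converge better than others, as in superconvergence relations \cite{super}. Off-forward absorptive parts can be limited by forward ones through the Cauchy--Schwarz inequality, as is done for generalized parton distributions \cite{gpd}. What makes Eq.~(\ref{schematic}) possible is that \emph{every} component of the tensor that enters $a_\mu$ can be reached by a convergent dispersion integral lying entirely in the physical region.

\section{The muon line}

The metric is $(-+++)$ and $m$ is the muon mass. Let $\cT$ be the connected hadronic four-photon amplitude, including its factor $e^4$, with all momenta incoming. When the fourth photon is soft, gauge invariance gives \cite{aldins}
\be
\cT=M(\ep_1,\ep_2,\ep_3;\,q_4\wedge\ep_4)+O(q_4^2),
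\ee
where $M$ is linear in its last argument, a two-form $F$. My convention is $(u\wedge v)(a,b)=(u\cdot a)(v\cdot b)-(u\cdot b)(v\cdot a)$.

After Wick rotation, $q_1,q_2,q_3$ form a triangle with sides $Q_i$ and area $\Delta$. I place it in the $(x,y)$ plane, with $q_1\times q_2=2\Delta>0$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Let $\hat q_k=q_k/Q_k$, and let $\ell_k$ be $\hat q_k$ rotated by $+90^\circ$. Then $\ell_k\cdot q_i=-\ell_k\cdot q_j=h_k\equiv2\Delta/Q_k$.

Since $M$ is transverse, it suffices to take $\ep_i=\beta_i\ell_i+\chi_i$ with $\chi_i$ orthogonal to the plane. Invariance under rotations and reflections of the two orthogonal directions leaves
\begin{align}
M={}&Z\,\beta_1\beta_2\beta_3\,F(\hat x,\hat y)+\sum_k\Big[S_k\,\beta_k(\chi_i\cdot\chi_j)F(\hat x,\hat y)+P_k\,\beta_kF(\chi_i,\chi_j)\nonumber\\
&\qquad+\beta_i\beta_j\,F(V_k,\chi_k)+(\chi_i\cdot\chi_j)F(W_k,\chi_k)\Big].
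\label{dec}
\end{align}
Here $Z,S_k,P_k$ are numbers and $V_k,W_k$ are vectors in the plane. This makes 19 functions, as in Ref.~\cite{chps}.

In a constant field $F$, the three-photon exchange adds the following term to the Euclidean Dirac operator $i\slashed p+m$, taken between on-shell spinors:
\be
e^3\!\int\!\frac{d^4q_1d^4q_2}{(2\pi)^8}\sum_{\rm pol}\frac{M(F)\,G}{Q_1^2Q_2^2Q_3^2\,D},\qquad
G=(2p\cdot\ep_3+\slashed q_3\slashed\ep_3)\,\slashed\ep_2\,(2p\cdot\ep_1+\slashed q_1\slashed\ep_1),
\label{self}
\ee
with $D=(Q_1^2+2p\cdot q_1)(Q_3^2-2p\cdot q_3)$. This must equal the Pauli term $ie\,a_\mu^{\rm lbl}F_{\mu\nu}\gamma^\mu\gamma^\nu/(4m)$. Between the spinors $G=\{\slashed p,G\}/(2im)$. The spin-dependent part of $\{\slashed p,G\}$ is twice the contraction of $p$ with the antisymmetric rank-three part of $G$,
\be
\Xi=2(p\cdot\ep_1)\,q_3\wedge\ep_3\wedge\ep_2+2(p\cdot\ep_3)\,\ep_2\wedge q_1\wedge\ep_1
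+[\slashed q_3\slashed\ep_3\slashed\ep_2\slashed q_1\slashed\ep_1]_3 .
\label{xi}
\ee
I now take the trace over the six components of $F$. Only the three that are magnetic in the muon rest frame contribute to the Pauli term, so
\be
a_\mu^{\rm lbl}=-\frac{2e^2}{3}\int\frac{d^4q_1d^4q_2}{(2\pi)^8}\,\frac{\cK_{123}}{Q_1^2Q_2^2Q_3^2},\qquad
\cK_{123}=\sum_{\rm pol}\Big\langle\frac{\Xi\cdot(p\wedge{\bf M})}{D}\Big\rangle .
\label{amu0}
\ee
The two-form ${\bf M}$ is defined by $M(F)={\bf M}\cdot F$, and wedge products of orthonormal vectors have unit norm. The brackets denote the average over the Euclidean unit vector $\hat p$ in $p=im\hat p$. The average is allowed because $a_\mu$ does not depend on $\hat p$.

\begin{table}[h]
\caption{The three terms of Eq.~(\ref{xi}), contracted with $p\wedge{\bf M}$ and summed over polarizations. Here $p_\perp$ is the part of $p$ orthogonal to the triangle, and $r=h_2(q_1-q_3)-(q_1\cdot q_3)\ell_2$. The function $Z$ does not contribute. The rows with index 3 follow from $1\leftrightarrow3$, $p\to-p$ and a reversal of the orientation of the plane.}
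\begin{tabular}{c|c|c|c}
 & first term & second term & third term\\ \hline
$S_1$ & $0$ & $2Q_1p_\perp^2S_1$ & $0$\\
$S_2$ & $-2(q_3\cdot\hat q_2)p_\perp^2S_2$ & $-2(q_1\cdot\hat q_2)p_\perp^2S_2$ & $0$\\
$P_1$ & $-4(p\cdot\ell_1)(p\cdot q_3)P_1$ & $0$ & $-2Q_1Q_3(p\cdot\ell_3)P_1$\\
$P_2$ & $0$ & $0$ & $2(p\cdot r)P_2$\\
$V_1$ & $0$ & $-4(q_1\cdot\hat q_2)(p\cdot\ell_3)\,p\times V_1$ & $-2Q_3h_2\,p\times V_1$\\
$V_2$ & $4Q_3(p\cdot\ell_1)\,p\times V_2$ & $4Q_1(p\cdot\ell_3)\,p\times V_2$ & $0$\\
$W_1$ & $0$ & $2p_\perp^2\,q_1\cdot W_1$ & $8\Delta\,p\times W_1$\\
$W_2$ & $-2p_\perp^2\,q_3\cdot W_2$ & $-2p_\perp^2\,q_1\cdot W_2$ & $0$
\end{tabular}
\label{tab}
\end{table}

The contractions are listed in Table~\ref{tab}. Define $I^\mu=\langle p^\mu/D\rangle$, $J^{\mu\nu}=\langle p^\mu p^\nu/D\rangle$ and $2J_\perp=\langle p_\perp^2/D\rangle$. Adding the entries gives
\begin{align}
\cK_{123}={}&4J_\perp\sum_k(Q_kS_k+q_k\cdot W_k)+8\Delta\,I\times(W_1+W_3)+2(I\cdot r)P_2\nonumber\\
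&-\big[4\ell_1\cdot Jq_3+2Q_1Q_3\,I\cdot\ell_3\big]P_1+\big[4\ell_3\cdot Jq_1-2Q_1Q_3\,I\cdot\ell_1\big]P_3
+4J(Q_3\ell_1+Q_1\ell_3)\times V_2\nonumber\\
&-\big[4(q_1\cdot\hat q_2)J\ell_3+2Q_3h_2I\big]\times V_1-\big[4(q_3\cdot\hat q_2)J\ell_1+2Q_1h_2I\big]\times V_3 .
\label{K123}
\end{align}
The scalar averages are standard \cite{kn,chps}:
\be
g_i=\Big\langle\frac1{Q_i^2\pm2p\cdot q_i}\Big\rangle=\frac{\sqrt{1+4m^2/Q_i^2}-1}{2m^2},\qquad
Y=\Big\langle\frac1D\Big\rangle=\frac1{2m^2\Delta}\arctan\frac{2m^2\Delta\,g_1g_3}{1-m^2g_1g_3\,q_1\cdot q_3}.
\ee
Cancelling one denominator at a time then determines $I$, which lies in the plane, and $J$:
\begin{gather}
2q_1\cdot I=g_3-Q_1^2Y,\qquad 2q_3\cdot I=Q_3^2Y-g_1,\qquad {\rm tr}\,J=-m^2Y,\nonumber\\
2Jq_1=-\tfrac12m^2g_3^2\,q_3-Q_1^2I,\qquad 2Jq_3=Q_3^2I-\tfrac12m^2g_1^2\,q_1 .
\label{IJ}
\end{gather}

Finally, I use $d^4q_1d^4q_2=16\pi^3\Delta\,Q_1Q_2Q_3\,d^3Q$, where $d^3Q=dQ_1dQ_2dQ_3$ runs over all triangles. Averaging over cyclic relabelings, I obtain
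\begin{gather}
a_\mu^{\rm lbl}=-\frac{\alpha}{18\pi^4}\int d^3Q\,\frac{\Delta\,\cK}{Q_1Q_2Q_3},\label{master}\\
\cK=\cK_{123}+\cK_{231}+\cK_{312}\equiv\sum_k\big(\kappa^S_kS_k+\kappa^P_kP_k+\kappa^V_k\cdot V_k+\kappa^W_k\cdot W_k\big).\nonumber
\end{gather}
The last equality defines the coefficients $\kappa$.

Two known cases test these formulas. A pseudoscalar of mass $M_P$ with transition form factor ${\cal F}$, attached to photon 1 and to the external field, has
\be
P_1=2\Delta Q_1\Phi,\qquad W_2=-W_3=P_1\ell_1,\qquad
\Phi=\frac{e^4{\cal F}(Q_2^2,Q_3^2){\cal F}(Q_1^2,0)}{M_P^2+Q_1^2}.
\ee
Eqs.~(\ref{K123}) and (\ref{IJ}) give $\cK_{123}=-8\Delta^2\Phi\,[g_3+(2m^2-Q_1^2)Y]$, which is the known pion-pole weight \cite{kn,chps}. For $m\ll Q_1\ll Q_3$ it becomes $-6m^2\Phi\sin^2\theta$, with $\theta$ the angle between $q_1$ and $q_3$. Together with its mirror image this yields the known double logarithm $3(\alpha/\pi)^3m^2\ln^2(\Lambda/m)/(4\pi F_\pi)^2$ \cite{logs}.

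A scalar coupled to $F_{\mu\nu}F^{\mu\nu}$ has $S_1=Q_1(q_2\cdot q_3)\Phi$, $W_1=q_1(q_2\cdot q_3)\Phi$ and $V_1=Q_2Q_3\,q_1\Phi$. In the same limit $\cK_{123}=m^2\Phi(3+2\sin^2\theta)$. Since $\sin^2\theta$ averages to $3/4$, the scalar double logarithm is opposite to the pseudoscalar one, as it should be.

\section{Light-by-light scattering and two-photon amplitudes}

Let me return to Minkowski space. The directions orthogonal to the triangle are now a unit timelike vector $\hat t$ and a unit spacelike vector $\hat z$. Choose one photon $k$ and define the real null vector $n=\hat t+\ell_k$, which obeys $n\cdot q_k=0$. Give the four photons the momenta
\be
q_i,\qquad q_j,\qquad q_k-\omega n,\qquad q_4=\omega n .
\label{line}
\ee
As $\omega$ varies, the virtualities stay fixed, the fourth photon stays real, and the momentum transfer stays at $t=-Q_k^2$. The point $\omega=0$ is the one needed for $a_\mu$. I make two assumptions about the dependence on $\omega$.
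\begin{itemize}
\item[(i)] $\cT$ is analytic apart from the singularities on the real axis required by unitarity. This is the usual fixed-$t$ analyticity \cite{chps}.
\item[(ii)] The helicity amplitudes are $o(|\omega|^2)$ at large $|\omega|$, so that at most two subtractions are needed. This is the analogue, for virtual photons, of the Froissart--Martin bound \cite{fm}.
\end{itemize}

The polarization of photon $k$ is chosen to be $n$ itself. The polarizations of photons $i$ and $j$ are labelled by $a,b\in\{t,\ell,z\}$, where $\ell$ stands for $\ell_i$ or $\ell_j$. I take $\ep_4=\hat z$ if exactly one of $a,b$ is $z$, and $\ep_4=\hat q_k$ otherwise. Call the resulting amplitudes $\cT_k^{ab}(\omega)$. They vanish at $\omega=0$, and their slopes there are $f_k^{ab}=M(a,b,n;\,n\wedge\ep_4)$. From Eq.~(\ref{dec}), with $\hat t^2=-1$,
\begin{align}
f_k^{\ell\ell}&=V_k\cdot\hat q_k-Z, & f_k^{zz}&=W_k\cdot\hat q_k-S_k, & f_k^{tt}&=S_k-(W_1+W_2+W_3)\cdot\hat q_k,\nonumber\\
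f_k^{t\ell}&=V_i\cdot\hat q_k+S_j, & f_k^{z\ell}&=V_i\cdot\ell_k-P_j, & f_k^{tz}&=-W_j\cdot\ell_k-P_k,\nonumber\\
f_k^{\ell t}&=V_j\cdot\hat q_k+S_i, & f_k^{\ell z}&=V_j\cdot\ell_k+P_i, & f_k^{zt}&=-W_i\cdot\ell_k+P_k .
\label{f}
\end{align}
These slopes determine the whole tensor, and with bounded coefficients. First,
\be
W_i+W_j=-(f_k^{zz}+f_k^{tt})\,\hat q_k-(f_k^{tz}+f_k^{zt})\,\ell_k
\label{inv1}
\ee
fixes the three $W$'s. The remaining functions follow in turn:
\begin{gather}
S_k=W_k\cdot\hat q_k-f_k^{zz},\qquad 2P_k=f_k^{zt}-f_k^{tz}+(W_i-W_j)\cdot\ell_k,\label{inv2}\\
V_i=(f_k^{t\ell}-S_j)\hat q_k+(f_k^{z\ell}+P_j)\ell_k,\qquad
V_j=(f_k^{\ell t}-S_i)\hat q_k+(f_k^{\ell z}-P_i)\ell_k .\label{inv3}
\end{gather}
Each $V$ is given twice, and I use the mean of the two expressions. Substituting Eqs.~(\ref{inv3}), (\ref{inv2}) and (\ref{inv1}) into $\cK$, in this order, produces the combinations
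\begin{align}
\tilde\kappa^S_k&=\kappa^S_k-\tfrac12(\kappa^V_i\cdot\hat q_j+\kappa^V_j\cdot\hat q_i), &
\tilde\kappa^P_k&=\kappa^P_k+\tfrac12(\kappa^V_j\cdot\ell_i-\kappa^V_i\cdot\ell_j),\nonumber\\
y_k&=\kappa^W_k+\tilde\kappa^S_k\hat q_k+\tfrac12(\tilde\kappa^P_j\ell_j-\tilde\kappa^P_i\ell_i), &
u_k&=\tfrac12(y_i+y_j-y_k).
\end{align}
The result is $\cK=\sum_k\sum_{ab}w_k^{ab}f_k^{ab}$, where, with rows and columns ordered as $t,\ell,z$,
\be
w_k=\begin{pmatrix}
-u_k\cdot\hat q_k & \tfrac12\kappa^V_i\cdot\hat q_k & -u_k\cdot\ell_k-\tfrac12\tilde\kappa^P_k\\[2pt]
\tfrac12\kappa^V_j\cdot\hat q_k & 0 & \tfrac12\kappa^V_j\cdot\ell_k\\[2pt]
-u_k\cdot\ell_k+\tfrac12\tilde\kappa^P_k & \tfrac12\kappa^V_i\cdot\ell_k & -u_k\cdot\hat q_k-\tilde\kappa^S_k
\end{pmatrix}.
\label{w}
\ee
The three values of $k$ contribute equally to Eq.~(\ref{master}). From now on $k=3$.

For $\omega>0$, photons 2 and 4 collide with squared energy $s=2\omega h_3-Q_2^2$. Above threshold they produce hadrons, which can equally be produced by two spacelike photons of momenta $-q_1$ and $\omega n-q_3$. All these momenta are real, so both reactions are physical. Let
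\be
X=\tfrac14(s+Q_1^2+Q_3^2)^2-Q_1^2Q_3^2 .
\ee
The longitudinal polarization of photon 1 or 2 is the normalized component of its partner's momentum orthogonal to its own. This vector and the transverse one in the scattering plane are
\begin{gather}
L_r=\gamma_r(\hat t+v_r\ell_r),\qquad T_r=\gamma_r(v_r\hat t+\ell_r),\qquad r=1,2,\nonumber\\
v_1=\hat q_1\cdot\hat q_3+\frac{2\Delta}{\omega Q_1},\qquad\gamma_1=\frac{\omega Q_1}{\sqrt X},\qquad
v_2=\hat q_2\cdot\hat q_3,\qquad\gamma_2=\frac{Q_2}{h_3},
\label{boost}
\end{gather}
with $\gamma_r^2(1-v_r^2)=1$. The second transverse polarization is $\hat z$. For the real photon, $\hat q_3$ differs from $T_2$ by a multiple of $n$, which is a gauge transformation. For photon 3, $n$ is null, orthogonal to the photon momentum, and satisfies $n\cdot T_1=-2\Delta/\sqrt X$. Hence
\be
n=\frac{2\Delta}{\sqrt X}\,(L_3-T_1),
\label{n}
\ee
where $L_3$ is the unit longitudinal polarization of that photon.

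Eq.~(\ref{n}) is the reason for choosing this polarization. At large $\omega$ the boosts (\ref{boost}) have finite limits, while $1/\sqrt X$ falls as $1/\omega$. Assumption (ii) therefore gives $\cT^{ab}/\omega\to0$. Cauchy's theorem applied to $\cT^{ab}/\omega$ yields, with no subtraction constant,
\be
f^{ab}=\frac1\pi\int_{-\infty}^\infty\frac{d\omega}{\omega^2}\,{\rm Im}\,\cT^{ab}(\omega+i0).
\label{dr}
\ee

The two cuts contribute equally to $a_\mu$. To see this, exchange photons 1 and 2, which reverses every $\ell$, and reflect $\hat t$. Then $n\to-n$, and
\be
\cT^{ab}(\omega;Q_2,Q_1)=-\zeta_a\zeta_b\,\cT^{ba}(-\omega;Q_1,Q_2),\qquad \zeta_t=\zeta_\ell=-1,\quad\zeta_z=1 .
\ee
The same operation leaves $\cK$ invariant and maps Eqs.~(\ref{inv1})--(\ref{inv3}) into themselves. Therefore $w^{ab}(Q_2,Q_1)=\zeta_a\zeta_b\,w^{ba}(Q_1,Q_2)$, and the left cut turns into the right one.

On the right cut, unitarity gives ${\rm Im}\,\cT^{ab}=\langle a,n|b,\ep_4\rangle$, where
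\be
\langle\psi|\psi'\rangle=\frac12\sum_N(2\pi)^4\delta^4(q_2+\omega n-p_N)\,
{\cal A}(\psi\to N)^*\,{\cal A}(\psi'\to N).
\label{inner}
\ee
Here $\psi$ is a polarization state of photons 1 and 3, and $\psi'$ is one of photons 2 and 4. By a class $\cC$ I mean any Lorentz-invariant set of states $N$, defined for instance by particle content, mass or spin. The sum restricted to $\cC$ is denoted $\langle\psi|\psi'\rangle_\cC$.

It remains to pass to the physical polarizations $A,B\in\{L,T,z\}$. Inverting Eq.~(\ref{boost}) replaces $w_3$ by
\be
c=R_1\,w_3\,R_2,\qquad
R_r=\begin{pmatrix}\gamma_r&-\gamma_rv_r&0\\-\gamma_rv_r&\gamma_r&0\\0&0&1\end{pmatrix}.
\label{c}
\ee
I insert Eqs.~(\ref{n})--(\ref{c}) into Eq.~(\ref{master}), with a factor 6 for the three choices of $k$ and the two cuts, and use $d\omega/\omega^2=2h_3\,ds/(s+Q_2^2)^2$. This gives
\be
a_\mu^{\rm lbl}[\cC]=-\frac{8\alpha}{3\pi^5}\int\frac{d^3Q\,\Delta^3}{Q_1Q_2Q_3^2}
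\int\frac{ds}{\sqrt X\,(s+Q_2^2)^2}\;{\rm Re}\sum_{A,B}c^{AB}\,\langle A,L_3-T_1|B,\ep_4\rangle_\cC .
\label{rep}
\ee
When $\cC$ contains all states, this is $a_\mu^{\rm lbl}$. For a smaller class it is my definition of the contribution of that class.

For a pseudoscalar meson this definition agrees with the usual pole contribution. Indeed, in the exchange amplitude the vertex containing photon 3 depends on $n\wedge(q_3-\omega n)=n\wedge q_3$, which is constant. The other vertex is linear in $\omega$, and the propagator falls as $1/\omega$. The exchange in the $t$ channel vanishes, because $n\wedge q_4=0$. The pole amplitude thus obeys Eq.~(\ref{dr}) by itself.

\section{Light-by-light scattering and the two-photon data}

Eq.~(\ref{inner}) is a positive scalar product, and its diagonal elements are total cross sections. In the standard normalization \cite{budnev},
\be
\langle\psi|\psi\rangle_\cC=2\sqrt X\,\sigma_\psi(s,Q_1^2,Q_3^2),\qquad
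\langle\psi'|\psi'\rangle_\cC=(s+Q_2^2)\,\sigma_{\psi'}(s,Q_2^2,0).
\ee
All cross sections below refer to the production of $\cC$, and primes mark those of $\gamma^*\gamma$ collisions. By rotational invariance, states of different total helicity do not interfere in these norms.

For the doubly virtual collision the two terms of $|A,L_3-T_1\rangle$ have different total helicities. Its squared norm is therefore $2\sqrt X\rho_A$, with
\be
\rho_L=\sigma_{LL}+\sigma_{LT},\qquad\rho_T=\sigma_{TL}+\sigma_\parallel,\qquad\rho_z=\sigma_{TL}+\sigma_\perp .
\label{rho}
\ee
Here $\sigma_\parallel$ and $\sigma_\perp$ refer to parallel and perpendicular linear polarizations.

For the singly virtual collision, let $\sigma'_+$ and $\sigma'_-$ be the cross sections in the helicity-zero states $(|TT\rangle+|zz\rangle)/\sqrt2$ and $(|zT\rangle-|Tz\rangle)/\sqrt2$. The combinations with the opposite relative signs have helicity two and cross section $\sigma'_2$. The states with a longitudinal photon have helicity one. The squared norm of $\sum_Bc^{AB}|B,\ep_4\rangle$ is then $(s+Q_2^2)\rho'_A$, with
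\begin{align}
\rho'_A&=(c^{AL})^2\sigma'_{LT}+\tfrac12(c^{AT}+c^{Az})^2\sigma'_++\tfrac12(c^{AT}-c^{Az})^2\sigma'_2,\qquad A=L,T,\nonumber\\
\rho'_z&=(c^{zL})^2\sigma'_{LT}+\tfrac12(c^{zz}-c^{zT})^2\sigma'_-+\tfrac12(c^{zz}+c^{zT})^2\sigma'_2 .
\label{rhop}
\end{align}

Applying the Cauchy--Schwarz inequality to each of the three values of $A$ in Eq.~(\ref{rep}) gives the main result. \emph{Under assumptions (i) and (ii), every class $\cC$ of hadronic states satisfies}
\be
\boxed{\;\big|a_\mu^{\rm lbl}[\cC]\big|\le\cB[\cC]\equiv\frac{8\sqrt2\,\alpha}{3\pi^5}\int\frac{d^3Q\,\Delta^3}{Q_1Q_2Q_3^2}
\int\frac{ds}{X^{1/4}(s+Q_2^2)^{3/2}}\sum_{A=L,T,z}\sqrt{\rho_A\,\rho'_A}\;}
\label{main}
\ee
The matrix $c$ is a known function of $m$, $s$ and the $Q_i$. It follows from Eq.~(\ref{K123}) through Eqs.~(\ref{w}) and (\ref{c}). No phases, partial waves or spin assignments enter.

A weaker form needs no polarization analysis. Let $\sigma_{\rm eff}=\sigma_{TT}+\sigma_{TL}+\sigma_{LT}+\sigma_{LL}$, where $\sigma_{TT}=(\sigma_\parallel+\sigma_\perp)/2$, and let $\|c\|^2=\sum_{A,B}(c^{AB})^2$. Eq.~(\ref{rho}) gives $\sum_A\rho_A\le2\sigma_{\rm eff}$. Since $4\sigma'_{TT}=\sigma'_++\sigma'_-+2\sigma'_2$, Eq.~(\ref{rhop}) gives $\sum_A\rho'_A\le4\|c\|^2\sigma'_{\rm eff}$. One more use of Cauchy--Schwarz leads to
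\be
\cB[\cC]\le\frac{32\,\alpha}{3\pi^5}\int\frac{d^3Q\,\Delta^3}{Q_1Q_2Q_3^2}
\int\frac{ds\;\|c\|}{X^{1/4}(s+Q_2^2)^{3/2}}\sqrt{\sigma_{\rm eff}(s,Q_1^2,Q_3^2)\,\sigma_{\rm eff}(s,Q_2^2,0)} .
\label{unpol}
\ee
The first cross section is, in essence, what a double-tag $e^+e^-$ experiment measures. For the class of all states, the second is $4\pi^2\alpha F_2^\gamma/Q_2^2$, with $F_2^\gamma$ the photon structure function.

The bound is meant to be applied to what a calculation leaves out. Suppose that a class $\cC_0$ has been evaluated explicitly with Eq.~(\ref{rep}). Then
\be
\big|a_\mu^{\rm lbl}-a_\mu^{\rm lbl}[\cC_0]\big|\le\cB[\,\text{all states not in }\cC_0\,].
\label{trunc}
\ee
The right-hand side contains the total cross sections minus those of the states already counted. Upper limits on these differences suffice. In particular, $a_\mu^{\rm lbl}$ differs from the known sum of the $\pi^0$, $\eta$ and $\eta'$ poles by no more than $\cB$ evaluated with the remaining cross sections.

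The inequality holds before integration, so it can also be restricted to any region of the $Q_i$ that is symmetric under permutations. One may therefore keep the operator product expansion where it applies and use Eq.~(\ref{trunc}) elsewhere. Note that the contributions of states with spin depend on the dispersive representation \cite{basis}. Values obtained in another representation have to be recomputed before they are used in Eq.~(\ref{trunc}).

\section{How restrictive is the bound?}

Consider first a single pseudoscalar meson. Only $\sigma_\perp$ and $\sigma'_-$ are nonzero, and the sum over $N$ has one term. Every step leading from Eq.~(\ref{rep}) to Eq.~(\ref{main}) is then an equality at fixed $s$ and $Q_i$. The only loss comes from possible changes of sign of the integrand. If the form factors are concentrated near one nonzero virtuality, where the integrand has a definite sign, there is no loss at all. Such form factors are unrealistic, but (i) and (ii) allow them. The constant in Eq.~(\ref{main}) therefore cannot be lowered without further input.

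To compare different kinds of states, take $Q_1=Q_2=Q_3=Q\gg m$. In this limit
\be
J^{\mu\nu}=-\frac{m^2\delta^{\mu\nu}}{4Q^4},\qquad I=\frac{m^2(q_1-q_3)}{2Q^6}.
\ee
In units of $-m^2/Q^3$ one finds $\kappa^S=3$, $\kappa^P=\sqrt3$, $\kappa^V=0$ and $\kappa^W_k=6\hat q_k$. The nonzero weights are $w^{tt}=21/2$, $w^{zz}=15/2$ and $w^{zt}=-w^{tz}=\sqrt3/2$. For $s\gg Q^2$ we have $v_1=v_2=-1/2$. If the longitudinal cross sections are neglected,
\be
\sum_A\sqrt{\rho_A\rho'_A}=\frac{m^2}{Q^3}\left[\sqrt{\sigma_\parallel\big(\tfrac92\sigma'_++8\sigma'_2\big)}
+\sqrt{\sigma_\perp\big(\tfrac{49}2\sigma'_-+32\sigma'_2\big)}\,\right].
\ee
In units of $\sqrt{\sigma_{TT}\sigma'_{TT}}$, the bracket equals 14 for a pseudoscalar and 6 for a scalar, and both values are attained. It equals 12 for a helicity-two state and about 11 for a continuum with no polarization dependence. At this point, then, the bound for an unknown continuum is smaller than the actual contribution of a pseudoscalar with the same cross sections.

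This suggests a rough size for the bound, which I give for orientation only. For real photons, $\int ds\,\sigma/s^2$ is about $4\times10^{-4}~{\rm GeV}^{-4}$ for the $\eta'$, which contributes $13.5\times10^{-11}$ \cite{holo}. A continuum of $500$~nb above $\sqrt s=2$~GeV has about $3\times10^{-4}~{\rm GeV}^{-4}$. I would therefore expect $\cB$ for these states to be a few times $10^{-10}$. This comparison ignores the dependence on the virtualities and the longitudinal terms, and it is not a bound.

Let me turn to convergence, which is not obvious once absolute values have been taken. For this purpose only, assume that for $s\ge s_0\ge\Lambda^2$
\be
\sigma_{\rm eff}(s,Q_a^2,Q_b^2)\le\frac{K}{\Lambda^2+Q_a^2+Q_b^2}\left(\frac{s+Q_a^2+Q_b^2}{\Lambda^2}\right)^{\delta},
\qquad0\le\delta<\tfrac34 ,
\label{scal}
\ee
where $\Lambda$ is a hadronic scale. This is Bjorken scaling, with room for logarithms and for growth with energy. I will show that
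\be
\cB[\,s>s_0\,]\le C\,\alpha K\,\frac{m^2}{s_0}\left(\frac{s_0}{\Lambda^2}\right)^{\delta}\ln^2\!\left(1+\frac{s_0}{\Lambda^2}\right).
\label{rate}
\ee
Here and below $C$ stands for constants that depend only on $\delta$. Let $Q$ and $Q_<$ be the longest and shortest sides of the triangle.

Write $D=Q_1^2Q_3^2(1+i\xi_1)(1-i\xi_3)$, with real $\xi_r=2m\,\hat p\cdot q_r/Q_r^2$. Then $|D|\ge Q_1^2Q_3^2$, and the part of $1/D$ that is odd in $\hat p$ is at most $|\xi_1-\xi_3|/(Q_1^2Q_3^2)$ in modulus. It follows that
\be
\|J\|\le\frac{m^2}{4Q_1^2Q_3^2},\qquad|I|\le\frac{m^2|q_1-q_3|}{2Q_1^3Q_3^3}.
\ee
In Eq.~(\ref{K123}), $J$ is multiplied by at most $CQ$ and $I$ by at most $CQ_1Q_3$. The map from $\kappa$ to $w$ has bounded coefficients, so $\|w_3\|\le Cm^2Q^3/(Q_1Q_2Q_3)^2$. Since $\Delta\le QQ_</2$ and $Q_1Q_2Q_3\ge Q^2Q_</2$, we get $\Delta\|w_3\|\le Cm^2/Q_<$.

Next, Eqs.~(\ref{boost}) and (\ref{c}) give
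\be
\|c\|\le4\gamma_1\gamma_2\|w_3\|=\frac{Q_1Q_2Q_3^2\,(s+Q_2^2)}{2\Delta^2\sqrt X}\,\|w_3\| .
\ee
Also $4X=[s+(Q_1+Q_3)^2][s+(Q_1-Q_3)^2]\ge s(s+Q^2)$. Eq.~(\ref{unpol}) therefore implies
\be
\cB\le C\alpha m^2\int\frac{d^3Q}{Q_<}\int_{s_0}^\infty\frac{ds\,\sqrt{\sigma_{\rm eff}\,\sigma'_{\rm eff}}}{s^{5/4}(s+Q^2)^{3/4}} .
\ee

By Eq.~(\ref{scal}), the square root is at most $CK[(s+Q^2)/\Lambda^2]^\delta/[(\Lambda+Q)(\Lambda+Q_<)]$. The middle side of the triangle ranges over an interval of length at most $Q_<$, which cancels the factor $1/Q_<$. Integrating over $Q_<$ leaves
\be
\cB\le\frac{C\alpha Km^2}{\Lambda^{2\delta}}\int_{s_0}^\infty\frac{ds}{s^{5/4}}
\int_0^\infty\frac{dQ\,\ln(1+Q/\Lambda)}{(\Lambda+Q)(s+Q^2)^{3/4-\delta}} .
\ee
Splitting the inner integral at $Q=\sqrt s$ shows that it is at most $Cs^{\delta-3/4}\ln^2(1+s/\Lambda^2)$. The integral over $s$ then gives Eq.~(\ref{rate}).

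So, under Eq.~(\ref{scal}), the sum over the continuum converges absolutely, and this includes the regions where one photon is much softer than the other two. No cancellation among heavy states is needed. For exact scaling their contribution falls at least as fast as $m^2\ln^2s_0/s_0$.

\section{Conclusions and prospects}

Hadronic vacuum polarization is an integral over a total cross section. For light-by-light scattering I have shown that an inequality of the same kind holds, with one singly virtual and one doubly virtual two-photon cross section. It applies to any set of intermediate states. The part of the error that Ref.~\cite{melnikov} could only attribute to model dependence, and that is now estimated with effective poles and towers of resonances, is thereby limited by observables. The price is analyticity and a growth condition, which I have assumed and not derived from QCD.

I have not evaluated $\cB$, and I do not claim a smaller error than those in Eq.~(\ref{two}). With present data the bound may well be wider than these errors. Its advantage is that it holds whichever model of the omitted states is correct.

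The input most needed is the doubly virtual inclusive cross section for virtualities and masses of a few GeV or less. It would constrain, among other things, the tensor form factor that is invisible in singly virtual data and is responsible for the disputed sign of the tensor contribution \cite{holo}. Lattice calculations of forward amplitudes \cite{forward} provide weighted integrals of the same cross sections.

On the theory side, Eq.~(\ref{f}) contains 27 slopes for 19 functions. The eight relations among them can be added to the weights (\ref{w}) with arbitrary coefficients, and each choice gives another valid bound. These coefficients should be optimized once the cross sections are known.

\end{document}
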